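\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}

\title{Cameron--Liebler line classes: exponentially many examples,\\ and infinite families with new parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every odd $q$ we determine exactly how many inequivalent Cameron--Liebler line classes of $\PG(3,q)$ with parameter $(q^2+1)/2$ arise from the derivation of Cossidente and Pavese. This solves their open problem. The number is $2^{q-O(\log q)}$. We also construct infinite families with new parameters: $x=q(q+1)/2$ when $q$ is an odd power of $2$, and $x=(q+1)^2/2$ when $q$ is an odd power of $3$. When $q\ge81$ is an even power of $3$ we obtain a new class with parameter $(q^2-1)/2$.
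\end{abstract}

\section{Introduction}

A \emph{Cameron--Liebler line class} with parameter $x$ is a set of lines of $\PG(3,q)$ that shares exactly $x$ lines with every spread \cite{CL,Pe}. We call it a \emph{class} for short. The \emph{trivial} classes are the empty set, the star of lines through a point, the set of lines in a plane, the disjoint union of these two, and their complements. Two classes are \emph{equivalent} if a collineation maps one to the other.

\subsection*{Previous results}

Up to duality, complementation and the addition of a disjoint trivial class, the known infinite families of nontrivial classes are the following; see the survey \cite{Ih} and \cite[\S1.1]{FI}.
\begin{itemize}
\item $x=(q^2+1)/2$, $q$ odd. The first family is due to Bruen and Drudge \cite{BD}. Further families were derived from it for $q\ge5$ \cite{CP0,GMP}, for $q\ge7$ \cite{CP}, and for $q\equiv1\pmod4$, $q\ge9$ \cite{CP2}.
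\item $x=(q^2-1)/2$, $q\equiv5,9\pmod{12}$, due to De Beule, Demeyer, Metsch and Rodgers \cite{DDMR} and to Feng, Momihara and Xiang \cite{FMX}.
\item $x=(q+1)^2/3$, $q\equiv2\pmod3$, due to Feng, Momihara, Rodgers, Xiang and Zou \cite{FMRXZ}.
\end{itemize}
There are also isolated examples, including $(q,x)=(4,7)$ \cite{GP}, $(5,10)$ \cite{GM}, and Rodgers's computer examples $(27,336)$ and $(32,495)$ \cite{Ro}.

The main result of Cossidente and Pavese \cite{CP} is a derivation that gives at least one new class with parameter $(q^2+1)/2$ for each odd $q\ge7$. The derivation can be iterated, and they ask how many inequivalent classes arise. To my knowledge, no lower bound tending to infinity with $q$ has been proved for the number of inequivalent classes of $\PG(3,q)$.

\subsection*{New results}

For $q=p^n$ odd, let $M(q)$ be the number of orbits of the group
\[
G_q=\{c\mapsto \alpha c^\sigma+\gamma:\ \alpha\text{ a nonzero square},\ \gamma\in\F_q,\ \sigma\in\mathrm{Aut}(\F_q)\}
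\]
on the subsets of $\F_q$ of size $(q-1)/2$. Let $\Psi$ be the collineation group of order $q^2$ used in \cite{CP}. Its definition is recalled in Section~\ref{s:odd}.

\begin{theorem}\label{A}
Let $q=p^n$ be odd.
\begin{enumerate}
\item[(a)] Up to equivalence there are exactly $2M(q)$ nontrivial $\Psi$-invariant classes. They all have parameter $(q^2+1)/2$.
\item[(b)] Exactly $M(q)$ of them arise from a given Bruen--Drudge class by applying the derivation of \cite{CP} zero or more times.
\item[(c)] We have
\[
M(q)\ \ge\ \frac{2}{nq(q-1)}\binom{q}{(q-1)/2},
\]
and the ratio of the two sides tends to $1$ as $q\to\infty$.
\end{enumerate}
\end{theorem}

Identifying classes with their duals and complements reduces these numbers by a factor of at most $4$.

\begin{theorem}\label{B}
Let $O$ be a point and $\pi$ a plane of $\PG(3,q)$ with $O\notin\pi$. In each of the following cases there is a class with parameter $x$ that contains no line through $O$ and no line of $\pi$.
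\begin{enumerate}
\item[(a)] $q=2^n$ with $n$ odd, and $x=q(q+1)/2$.
\item[(b)] $q=3^n$ with $n$ odd, and $x=(q+1)^2/2$.
\item[(c)] $q=3^n$ with $n$ even, and $x=(q^2-1)/2$. For $q\ge81$ the class is not equivalent to those of \cite{DDMR,FMX} or to their duals.
\end{enumerate}
\end{theorem}

Adding the star of $O$ and the lines of $\pi$ gives the parameters $x+1$ and $x+2$. Taking complements, we obtain classes with each of the parameters
\[
\frac{(q+1)(q-2)}2+j\quad(q=2^n),\qquad \frac{(q+1)(q-3)}2+j\quad(q=3^n),\qquad n\text{ odd},\ j=0,1,2.
\]
For $q\ge27$ none of these occurs in the infinite families listed above. For $q=27$ and $q=32$, with $j=0$, they are the parameters $336$ and $495$ of Rodgers's isolated examples. So both parameters belong to infinite families, although I have not compared the line sets themselves. For $q=2^7,2^9,\dots$ and $q=3^5,3^7,\dots$, I know of no earlier class with any of these parameters.

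No proof below relies on a computer.

\section{Point weights}

Put $\theta=q^2+q+1$. For a real function $w$ on the points of $\PG(3,q)$, put
\[
\widehat w(\ell)=\sum_{X\in\ell}w(X),\qquad x_w=\sum_Xw(X).
\]
Let $\cV$ be the space of all functions $\widehat w$ on lines. A set of lines is a class if and only if its indicator function is some $\widehat w\in\cV$ \cite{CL,Pe}. Its parameter is then $x_w$, because a spread partitions the points. Double counting gives, for a point $X$ and a plane $\Pi$,
\begin{gather}
\sum_{\ell\ni X}\widehat w(\ell)=(q^2+q)w(X)+x_w,\qquad
\sum_{\ell\subset\Pi}\widehat w(\ell)=(q+1)\sum_{X\in\Pi}w(X),\label{local}\\
\sum_\ell\widehat w(\ell)=\theta x_w,\qquad
\sum_\ell\widehat w(\ell)^2=(q^2+q)\sum_Xw(X)^2+x_w^2.\label{global}
\end{gather}
In particular $\widehat w$ determines $w$, so a collineation preserving $\widehat w$ preserves $w$.

Write $[X]$ and $[\Pi]$ for the indicators of the lines through $X$ and of the lines in $\Pi$. Both lie in $\cV$ and have total weight $1$. The constant functions also lie in $\cV$.

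For odd $q$, let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. If $g$ is a monic quadratic polynomial, then $\sum_u\chi(g(u))$ equals $q-1$ if $g$ has a double root and $-1$ otherwise \cite[Theorem 5.48]{LN}.

\section{Proof of Theorem \ref{A}}\label{s:odd}

\subsection{Construction}

Let $q$ be odd. Let $Q(Y)=Y^{q+1}$ on $\F_{q^2}$, and write $Q(Y+Y')=Q(Y)+2B(Y,Y')+Q(Y')$. View $\PG(3,q)$ as the affine space $\F_{q^2}\times\F_q$ together with a plane $\pi$ at infinity. Let $P\in\pi$ be the common point of the lines $\{Y\}\times\F_q$. Put
\[
\Lambda(Y,z)=z-Q(Y),\qquad
\Psi=\{(Y,z)\mapsto(Y+a,\ z+2B(a,Y)+Q(a)):a\in\F_{q^2}\}.
\]
The level sets of $\Lambda$, with $P$ added, are the elliptic quadrics of the pencil used in \cite{CP}.

There are four kinds of lines:
\begin{itemize}
\item the $q+1$ \emph{flag lines} $m$, with $P\in m\subset\pi$;
\item the other lines through $P$, called \emph{vertical};
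\item the other lines of $\pi$;
\item the remaining lines, called \emph{general}.
\end{itemize}
The point orbits of $\Psi$ are $\{P\}$, the sets $m\setminus\{P\}$ for flag lines $m$, and the level sets of $\Lambda$.

The points of $m\setminus\{P\}$ are the directions $(v,s)$, $s\in\F_q$, for a fixed $v\neq0$. Put $h(m)=\chi(-Q(v))$. Since $Q$ takes each nonzero value $q+1$ times, $\sum_mh(m)=0$.

A general line $\ell$, with affine points $(Y+tv,z+ts)$, meets a unique flag line $m(\ell)$. Put $h(\ell)=h(m(\ell))$. Completing the square shows that along $\ell$ we have $\Lambda=\lambda(\ell)-Q(v)(t-t_0)^2$, for some $t_0$ and a unique $\lambda(\ell)\in\F_q$. Hence
\begin{equation}\label{count}
\ell\text{ has exactly }1+h(\ell)\chi(u-\lambda(\ell))\text{ affine points with }\Lambda=u.
\end{equation}
Every pair $(m,\lambda)$ occurs as $(m(\ell),\lambda(\ell))$.

For $\varepsilon:\F_q\to\mathbb R$ put
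\[
\delta=\delta_\varepsilon=\sum_c\varepsilon(c),\qquad J_\varepsilon(u)=\sum_c\varepsilon(c)\chi(u-c).
\]
Then
\begin{equation}\label{J}
\sum_uJ_\varepsilon(u)=0,\qquad \sum_uJ_\varepsilon(u)\chi(u-\lambda)=q\,\varepsilon(\lambda)-\delta.
\end{equation}
In particular, $J_\varepsilon$ is constant only if $\varepsilon$ is constant.

Define a weight $w_\varepsilon$ to be $J_\varepsilon(\Lambda(X))/q$ at an affine point $X$, to be $\delta h(m)/q$ on $m\setminus\{P\}$, and to be $0$ at $P$. Its total is $0$. By \eqref{count} and \eqref{J},
\begin{equation}\label{weps}
\widehat w_\varepsilon(\ell)=
\begin{cases}
h(\ell)\,\varepsilon(\lambda(\ell))&\text{if $\ell$ is general},\\
\delta\,h(\ell)&\text{if $\ell$ is a flag line},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

Call $\varepsilon$ \emph{admissible} if it takes values in $\{\pm1\}$ and $\delta_\varepsilon=\pm1$. For admissible $\varepsilon$ and $\eta=\pm1$, the function
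\[
F_{\varepsilon,\eta}=\widehat w_\varepsilon+\eta\,([P]-[\pi])\in\cV
\]
takes values in $\{\pm1\}$ and has total weight $0$. Therefore
\[
\cL(\varepsilon,\eta)=\{\ell:F_{\varepsilon,\eta}(\ell)=1\}
\]
is a $\Psi$-invariant class with parameter $(q^2+1)/2$. This parameter shows that it is nontrivial.

\subsection{Classification}

We will twice use the observation that two nonconstant $\{\pm1\}$-valued functions that differ by a constant are equal.

\begin{prop}\label{all}
Every nontrivial $\Psi$-invariant class is of the form $\cL(\varepsilon,\eta)$.
\end{prop}

\begin{proof}
We first show:
\begin{quote}
$(*)$ If $\widehat w$ is $\Psi$-invariant and vanishes on all general lines, then $\widehat w=a[P]+b[\pi]$ for some real $a,b$.
\end{quote}
The only non-general line through an affine point is vertical, and $\Psi$ is transitive on the vertical lines. By \eqref{local}, $w$ therefore has a constant value $w_0$ on the affine points. Vanishing on general lines forces $w=-qw_0$ on $\pi\setminus\{P\}$. So these functions form a space of dimension at most $2$. It contains $[P]$ and $[\pi]$, which proves $(*)$.

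Now let $F\in\cV$ be $1$ on a $\Psi$-invariant class and $-1$ off it. Its weight is constant on the point orbits of $\Psi$. By \eqref{count}, on general lines we have
\[
F(\ell)=A(m(\ell))+h(\ell)\,C(\lambda(\ell))
\]
for some real functions $A$ and $C$.

Suppose $C$ is not constant. For each $m$, the function $h(m)A(m)+C(\lambda)$ of $\lambda$ is nonconstant and $\{\pm1\}$-valued. These functions differ by constants, so they all equal one function $\varepsilon$. By \eqref{weps} and $(*)$, we have $F=\widehat w_\varepsilon+a[P]+b[\pi]$. Evaluating on a vertical line gives $a=\pm1$. On flag lines $F$ takes both values $a+b\pm\delta$, and these are distinct because $\delta$ is odd. Hence $a+b=0$ and $\delta=\pm1$. So $F=F_{\varepsilon,a}$.

Suppose $C$ is constant. Absorbing it into $A$, we have $F(\ell)=A(m(\ell))\in\{\pm1\}$ on general lines. Let $w$ be $A(m)$ on each $m\setminus\{P\}$ and $0$ elsewhere. Applying $(*)$ to $F-\widehat w$ shows that $F(m)-qA(m)$ is the same for all flag lines $m$. Since $q\ge3$, this forces $A$ to be constant. By $(*)$ again, $F=A+a[P]+b[\pi]$, where $a,b,a+b\in\{0,-2A\}$. So at most one of $a,b$ is nonzero, and the class is trivial.
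\end{proof}

\subsection{Equivalence}

Let $\alpha\in\F_q^*$, $\gamma\in\F_q$ and $\sigma\in\mathrm{Aut}(\F_q)$. Extend $\sigma$ to $\F_{q^2}$ and choose $a$ with $Q(a)=\alpha$. The collineation $(Y,z)\mapsto(aY^\sigma,\alpha z^\sigma+\gamma)$ fixes $P$ and $\pi$, replaces $\Lambda$ by $\alpha\Lambda^\sigma+\gamma$, and multiplies $h$ by $\chi(\alpha)$. So it maps $\cL(\varepsilon,\eta)$ to $\cL(\varepsilon',\eta)$, where
\begin{equation}\label{act}
\varepsilon'(\alpha c^\sigma+\gamma)=\chi(\alpha)\,\varepsilon(c).
\end{equation}
A nonsquare $\alpha$ changes the sign of $\delta$. Up to equivalence we may therefore assume $\delta=1$.

\begin{prop}\label{equiv}
Let $\varepsilon,\varepsilon'$ be admissible, with $\delta_\varepsilon=\delta_{\varepsilon'}=1$. Then $\cL(\varepsilon,\eta)$ and $\cL(\varepsilon',\eta')$ are equivalent if and only if $\eta=\eta'$ and $\varepsilon,\varepsilon'$ lie in the same $G_q$-orbit.
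\end{prop}

\begin{proof}
Sufficiency follows from \eqref{act}. For necessity, we use \eqref{local} to sum $F_{\varepsilon,\eta}$ over the lines through a point or in a plane:
\[
\begin{array}{l|l||l|l}
\text{point}&\text{sum}&\text{plane}&\text{sum}\\\hline
P&\eta q^2&\pi&-\eta q^2\\
\text{on }m\setminus\{P\}&(q+1)h(m)-\eta q&\text{through $m$, not }\pi&(q+1)h(m)+\eta q\\
\text{affine, }\Lambda=u&(q+1)J_\varepsilon(u)+\eta&\text{not through }P&-(q+1)J_\varepsilon(u)-\eta
\end{array}
\]
For the last entry, note that on a plane not through $P$ we have $\Lambda=u-Q(Y-Y_0)$ for some $u$ and $Y_0$. By \eqref{J}, the sum of $J_\varepsilon(\Lambda)$ over its affine points is $J_\varepsilon(u)-(q+1)J_\varepsilon(u)$. Its points at infinity have total $w_\varepsilon$-weight $0$.

The entries in the middle row have absolute value at most $2q+1<q^2$. Reducing modulo $q+1$ shows that an entry in the last row has absolute value $q^2$ exactly when $J_\varepsilon(u)=\eta(q-1)$. This condition means that
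\begin{equation}\label{exc}
\varepsilon(c)=\eta\,\chi(u-c)\quad\text{for all }c\ne u.
\end{equation}
Call $(\varepsilon,\eta)$ \emph{exceptional} if \eqref{exc} holds for some $u$.

Let a collineation $g$ map $\cL(\varepsilon,\eta)$ to $\cL(\varepsilon',\eta')$. Every point sum of absolute value $q^2$ equals $\eta q^2$, so $\eta=\eta'$. A pair is exceptional exactly when more than one point has this sum, so both pairs are exceptional or neither is. If both are, then \eqref{exc} and $\delta=1$ show that $\varepsilon'$ is a translate of $\varepsilon$, and we are done.

If neither is exceptional, the table shows that $g$ fixes $P$ and $\pi$. Use coordinates $Y\in\F_q^2$. Then
\[
g(Y,z)=\bigl(L_1(Y^\sigma),\ \alpha z^\sigma+L_2(Y^\sigma)\bigr),
\]
where $L_1,L_2$ are affine maps, $\alpha\ne0$, and $\sigma\in\mathrm{Aut}(\F_q)$ acts on coordinates. Thus
\[
\Lambda(g(Y,z))=\alpha\Lambda(Y,z)^\sigma+R(Y^\sigma)
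\]
for a polynomial $R$ of degree at most $2$ in two variables. Comparing point sums gives
\begin{equation}\label{JJ}
J_{\varepsilon'}(\alpha u^\sigma+R(Y))=J_\varepsilon(u)\qquad\text{for all $u$ and $Y$}.
\end{equation}
So $J_{\varepsilon'}$ is invariant under translation by any difference of two values of $R$.

If $R$ were nonconstant, its restriction to some line would be a nonconstant polynomial of degree at most $2$, and would take more than $q/2$ values. Every element of $\F_q$ would then be a difference of two values of $R$. This would make $J_{\varepsilon'}$ constant, which it is not. So $R$ is a constant $\gamma$.

Put $\varepsilon''(c)=\chi(\alpha)\varepsilon'(\alpha c^\sigma+\gamma)$. Then \eqref{JJ} says that $J_{\varepsilon''}=J_\varepsilon$. By \eqref{J}, $\varepsilon''-\varepsilon$ is constant, so $\varepsilon''=\varepsilon$. Summing over $c$ gives $\chi(\alpha)=1$. Hence $\varepsilon$ and $\varepsilon'$ lie in the same $G_q$-orbit.
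\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(a) An admissible $\varepsilon$ with $\delta=1$ corresponds to the set $\varepsilon^{-1}(-1)$, which is an arbitrary subset of size $(q-1)/2$. Now apply Propositions \ref{all} and \ref{equiv}.

(b) A Bruen--Drudge class consists of the secant lines or the external lines of an elliptic quadric, together with the tangent lines of one quadratic type. By \eqref{count}, those of the quadric $\Lambda=0$ are the classes $\cL(\varepsilon_0,\eta)$ with $\varepsilon_0(c)=\eta\chi(-c)$ for $c\ne0$ and $\varepsilon_0(0)=\delta=\pm1$.

The derivation of \cite{CP} chooses a nonzero square $\lambda_1$ and a nonsquare $\lambda_2$. It reverses the membership of every general line tangent to $\Lambda=\lambda_1$ or to $\Lambda=\lambda_2$. In our notation, it changes the signs of $\varepsilon(\lambda_1)$ and $\varepsilon(\lambda_2)$. Iterating with disjoint pairs gives exactly the classes $\cL(\varepsilon,\eta)$ with the same $\eta$ and with $\varepsilon(0)=\delta_\varepsilon=\delta$. Every admissible function with sum $\delta$ has a translate of this kind. By \eqref{act} and Proposition \ref{equiv}, we get exactly $M(q)$ inequivalent classes.

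(c) The lower bound follows from $|G_q|=nq(q-1)/2$. Consider a nonidentity element $c\mapsto\alpha c^\sigma+\gamma$. If $\sigma=1$, it has at most one fixed point. Otherwise its fixed points, if any, form a coset of $\{c:\alpha c^\sigma=c\}$, which has dimension at most $1$ over the fixed field of $\sigma$. So the element fixes at most $\sqrt q$ points, and hence at most $2^{(q+\sqrt q)/2}$ subsets. Burnside's lemma gives the asymptotic statement.
\end{proof}

\begin{remark}
For $q=7,9,11,13$ we have $M(q)=3,5,10,28$. Up to complement, two of these classes are those of \cite{BD} and \cite{CP0,GMP}. This leaves $1,3,8,26$ others. The computations in \cite{CP} list $1,3,5$ new examples for $q=7,9,11$, described by their numbers of lines on points and in planes. For $q=11$ these numbers no longer separate the classes. For example, the sets $\varepsilon^{-1}(-1)=\{0,\pm1,\pm2\}$ and $\{0,\pm1,\pm3\}$ give the same value distribution of $J_\varepsilon$, but only the first is an arithmetic progression.
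\end{remark}

\section{Proof of Theorem \ref{B}}

\subsection{A divisibility criterion}

Let $q\not\equiv1\pmod3$, so that cubing permutes $\F_q$. Now view $\PG(3,q)$ as the affine space $\F_{q^3}$, with origin $O$, together with a plane $\pi$ at infinity. Let $N:\F_{q^3}\to\F_q$ be the norm. Let $\psi(y)=\exp(2\pi i\,\Tr(y)/p)$ be the canonical additive character of $\F_q$, where $\Tr$ is the absolute trace.

The weights below depend only on $N$. The classes therefore admit the cyclic group of order $q^2+q+1$ used in \cite{Ro,DDMR,FMX,FMRXZ}. The device of combining divisibility with a second moment is familiar from the theory of sequences; see for instance \cite{CCD}.

\begin{prop}\label{crit}
Let $D\subseteq\F_q^*$ satisfy $D=-D$, and put $k=|D|$ and $W(y)=\sum_{\mu\in D}\psi(\mu y)$. For an affine line $\ell=\{u+tv:t\in\F_q\}$ not through $O$, put
\[
S(\ell)=\sum_{t\in\F_q}W(N(u+tv)).
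\]
Suppose that $S(\ell)\in q\Z$ for all such $\ell$. Then $S(\ell)\in\{0,-q\}$ for all such $\ell$, and the lines with $S(\ell)=-q$ form a class $\cL_D$ with parameter $(q+1)k$.
\end{prop}

\begin{proof}
The function $W$ is real, and $W(0)=k$. Orthogonality of characters gives
\[
\sum_{y\ne0}W(y)=-k,\qquad\sum_{y\ne0}W(y)^2=qk-k^2.
\]
Put $w(X)=-W(N(X))/q$ for affine $X$, and $w=0$ on $\pi$. On the affine points of each of the $\theta$ lines through $O$, the norm $N(tv)=t^3N(v)$ takes every value exactly once. Hence $\widehat w$ vanishes on these lines. It also vanishes on the lines of $\pi$. On every other line $\widehat w(\ell)=-S(\ell)/q$. So $\widehat w$ is integer-valued.

Summing along the lines through $O$ gives
\[
x_w=\frac{\theta k-k}{q}=(q+1)k,\qquad
\sum_Xw(X)^2=\frac{\theta(qk-k^2)+k^2}{q^2}=\frac{\theta k-(q+1)k^2}{q}.
\]
By \eqref{global},
\[
\sum_\ell\widehat w(\ell)^2=(q+1)\theta k=\sum_\ell\widehat w(\ell).
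\]
Every integer $a$ satisfies $a^2\ge a$, with equality only for $a\in\{0,1\}$. So $\widehat w$ is the indicator function of $\cL_D$, which is therefore a class with parameter $x_w$.
\end{proof}

By definition, $\cL_D$ contains no line through $O$ and no line of $\pi$. In the next two subsections we fix a line $\ell=\{u+tv\}$ not through $O$, so $u$ and $v$ are linearly independent over $\F_q$.

\subsection{Characteristic two}

Let $q=2^n$ with $n$ odd, and take
\[
D=\{s^3:s\in\F_q,\ \Tr(s)=1\},\qquad k=q/2.
\]
For $y\neq0$ we have
\[
W(y)=\frac12\sum_{s\in\F_q}(1-\psi(s))\psi(s^3y)=-\frac12\sum_{s\in\F_q}\psi(s+s^3y).
\]
Substitute $y=N(u+tv)$ and sum over $t$. The terms with $s=0$ contribute $-q/2$. For $s\ne0$, use $s^3N(u+tv)=N(su+stv)$ and replace $t$ by $t/s$. Since $\sum_t\psi(N(tv))=0$, we obtain
\[
S(\ell)=-\frac{q+Z}{2},\qquad Z=\sum_{s,t\in\F_q}\psi\bigl(s+N(su+tv)\bigr).
\]
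It remains to show that $Z=\pm q$.

The polynomial $N(su+tv)$ is a linear combination of $s\cdot s^2$, $s^2\cdot t$, $s\cdot t^2$ and $t\cdot t^2$. Each of these is a product of two $\F_2$-linear maps. So $b(s,t)=\Tr(N(su+tv))$ is a quadratic form on the $\F_2$-space $V=\F_q^2$.

For any quadratic form $b'$ on $V$ whose polar form has radical $R$, expanding the square gives
\begin{equation}\label{rad}
\Bigl(\sum_{y\in V}(-1)^{b'(y)}\Bigr)^2=q^2\sum_{r\in R}(-1)^{b'(r)}.
\end{equation}
The sum on the right is $0$ or $|R|$, because $b'$ is linear on $R$.

On each of the $q+1$ one-dimensional $\F_q$-subspaces of $V$, the function $N(su+tv)$ takes every value exactly once. Hence $\sum_{y\in V}(-1)^{b(y)}=1-(q+1)=-q$. By \eqref{rad}, the polar form of $b$ has radical $0$. The quadratic form $b(s,t)+\Tr(s)$ has the same polar form, so \eqref{rad} gives $Z^2=q^2$.

Proposition \ref{crit} now proves Theorem \ref{B}(a). \qed

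\subsection{Characteristic three}

Let $q=3^n$ and $H=(q-1)/2$. For a residue $e$ modulo $q-1$, consider the $n$ ternary digits of its least nonnegative representative. Let $\wt(e)$ be their sum.

\begin{lemma}\label{digits}
If $e_1+e_2\equiv H$ and $e_1-e_2+e_3-e_4\equiv0\pmod{q-1}$, then $\sum_{j=1}^4\wt(e_j)\ge2n$.
\end{lemma}

\begin{proof}
Let $r$ be the number of digits of $e_1$ equal to $2$. The ternary expansion of $e/(q-1)$ repeats the digits of $e$ periodically. With braces denoting fractional parts, it follows that
\[
\wt(e)=2\sum_{i=0}^{n-1}\Bigl\{\frac{3^ie}{q-1}\Bigr\}.
\]
For each $i$, the number $\{3^ie_1/(q-1)\}+\{3^ie_2/(q-1)\}$ is $1/2$ or $3/2$. For $r$ values of $i$ the first term is at least $2/3$, and then the sum is $3/2$. Hence
\begin{equation}\label{d1}
\wt(e_1)+\wt(e_2)\ge n+2r.
\end{equation}

Let $\tau(e)$ be the number of digits of $e$ equal to $1$. The two words $0\cdots0$ and $2\cdots2$ representing the residue $0$ give the same count. Adding $3^i$ modulo $q-1$ turns a possibly empty cyclic string of $2$'s into $0$'s, and increases one further digit by $1$. So $|\tau(e+3^i)-\tau(e)|\le1$ for all $e$. Therefore
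\[
\tau(e\pm f)\le\tau(e)+\wt(f)\qquad\text{for all }e,f.
\]
Write $e_1=e'+e''$, where $e'$ and $e''$ have all digits in $\{0,1\}$ and $\wt(e'')=r$. Then $\tau(2e')=0$. Adding the two hypotheses gives $H\equiv2e'+e''+e''+e_3-e_4$. All digits of $H$ equal $1$, so
\begin{equation}\label{d2}
n=\tau(H)\le2r+\wt(e_3)+\wt(e_4).
\end{equation}
The lemma follows from \eqref{d1} and \eqref{d2}.
\end{proof}

We use Stickelberger's theorem \cite[\S11.2]{BEW} in the following form. Fix a prime above $3$ in $\mathbb Q(\zeta_3,\zeta_{q-1})$. Let $v_3$ be its valuation, normalised by $v_3(3)=1$, and let $\omega$ be the corresponding Teichm\"uller character of $\F_q^*$. Then
\[
G(e)=\sum_{y\ne0}\omega(y)^{-e}\psi(y)\qquad\text{satisfies}\qquad v_3(G(e))=\wt(e)/2.
\]

\begin{lemma}\label{div}
For $c,d,\nu\in\F_q^*$, the sum
\[
Z=\sum_{y,\mu\in\F_q^*}\chi(y)\,\psi\bigl(y\mu-cy/\mu+d\mu+\nu/\mu\bigr)
\]
satisfies $v_3(Z)\ge n$.
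\end{lemma}

\begin{proof}
For $z\ne0$ we have $\psi(z)=(q-1)^{-1}\sum_{e\bmod(q-1)}G(e)\omega(z)^e$. Apply this to each of the four terms, use $\chi=\omega^{-H}$, and sum over $y$ and $\mu$. The result is
\[
Z=\frac1{(q-1)^2}\sum G(e_1)G(e_2)G(e_3)G(e_4)\,\omega(-c)^{e_2}\omega(d)^{e_3}\omega(\nu)^{e_4},
\]
where the sum runs over the quadruples satisfying the hypotheses of Lemma \ref{digits}. By that lemma, every term has valuation at least $n$.
\end{proof}

\begin{proof}[Existence in Theorem \ref{B}(b) and (c)]
Fix a nonsquare $c\in\F_q$, and take
\[
D=\{\mu\in\F_q^*:\chi(\mu^2-c)=-1\}.
\]
Then $D=-D$, and the indicator of $D$ on $\F_q^*$ is $(1-\chi(\mu^2-c))/2$. Since $\sum_{\mu\ne0}\chi(\mu^2-c)=-1+\chi(-1)$, we have $k=(q-\chi(-1))/2$. Thus $(q+1)k$ equals $(q+1)^2/2$ for odd $n$, and $(q^2-1)/2$ for even $n$.

Pair $\mu$ with $-\mu$ and use $\psi(z)+\psi(-z)\in\{2,-1\}$. This gives
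\begin{equation}\label{mod3}
W(y)\in\Z,\qquad W(y)\equiv k\pmod3.
\end{equation}
So $S(\ell)$ is an integer, and by Proposition \ref{crit} it suffices to show that $v_3(S(\ell))\ge n$. Write
\[
g(t)=N(u+tv)=at^3+bt^2+b't+d.
\]
Here $a\ne0$, and $g$ has no root in $\F_q$.

If $b=0$, then $t\mapsto g(t)-d$ is additive. Each sum $\sum_t\psi(\mu g(t))$ is then $0$ or $q\psi(\mu d)$, and we are done.

If $b\ne0$, translate $t$ so that $b'=0$. We have $d\ne0$, because $g$ has no root. For $\mu\neq0$ put $r=(\mu a)^{1/3}$, and let $G_\chi=\sum_y\chi(y)\psi(y)$. Using $\psi(z^3)=\psi(z)$ twice, and completing the square, we get
\begin{align*}
\sum_t\psi(\mu g(t))&=\psi(\mu d)\sum_t\psi(\mu bt^2+rt)\\
&=\chi(\mu b)\,G_\chi\,\psi\Bigl(\mu d-\frac{r^2}{\mu b}\Bigr)
=\chi(\mu b)\,G_\chi\,\psi(d\mu+\nu/\mu),
\end{align*}
where $\nu=-a^2/b^3\neq0$. Moreover
\[
\chi(\mu)\chi(\mu^2-c)\,G_\chi=\chi(\mu-c/\mu)\,G_\chi=\sum_{y\ne0}\chi(y)\psi(y\mu-cy/\mu).
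\]
Finally, $\sum_{\mu\ne0}\sum_t\psi(\mu g(t))=-q$, because $g$ has no root. Therefore
\[
2S(\ell)=\sum_{\mu\ne0}\bigl(1-\chi(\mu^2-c)\bigr)\sum_t\psi(\mu g(t))=-q-\chi(b)Z,
\]
with $Z$ as in Lemma \ref{div}. That lemma gives $v_3(S(\ell))\ge n$.
\end{proof}

\begin{proof}[Inequivalence in Theorem \ref{B}(c)]
By construction, each class of \cite{DDMR,FMX} with parameter $(q^2-1)/2$ misses the star of a point and the lines of a plane not through that point. It is invariant under a group of $(q-1)/4$ homologies with this centre and axis. (In the model of the Klein quadric on $\F_{q^3}^2$ used there, these are the maps $(u,v)\mapsto(u,s^4v)$ with $s\in\F_q^*$.) The dual classes have the same property.

Let $n$ be even and $q\ge81$. It suffices to show that at most two homologies, counting the identity, preserve $\cL_D$ and have a centre lying on no line of $\cL_D$.

By \eqref{local}, a point of $\pi$ lies on $(q+1)k$ lines of $\cL_D$, and an affine point $X$ lies on $(q+1)\bigl(k-W(N(X))\bigr)$ lines. Here $k=(q-1)/2\equiv1\pmod3$, so $W$ never vanishes, by \eqref{mod3}. Hence every collineation preserving $\cL_D$ fixes $\pi$.

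If $W(y)=k$ for some $y\ne0$, then $D$ lies in an additive subgroup of order $q/3<k$, which is impossible. So $O$ is the only point on no line of $\cL_D$.

A homology of the stated kind thus has centre $O$ and fixes $\pi$, so it has the form $X\mapsto sX$ with $s\in\F_q^*$. It preserves $w$, so $W(s^3y)=W(y)$ for all $y$. By Fourier inversion $s^3D=D$. Consequently
\[
\sum_{\mu\in\F_q}\chi\bigl((\mu^2-c)(s^6\mu^2-c)\bigr)=q.
\]
If $s^6\ne1$, the quartic is squarefree. Weil's bound \cite[Theorem 5.41]{LN} then gives $q\le3\sqrt q$, which is false. So $s^6=1$, that is, $s=\pm1$. Since $(q-1)/4>2$, the classes are inequivalent.
\end{proof}

\end{document}
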